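\documentclass[11pt]{article}
\usepackage[margin=1.07in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\B}{\mathcal B}
\newcommand{\A}{\mathcal A}
\newcommand{\eps}{\varepsilon}

\title{Optimal Divergence and Moduli for Hyperbolic Bishop Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $Q_\gamma$ be a hyperbolic Bishop quadric whose Moser--Webster invariant $\mu$ is not a root of unity. Chen proved that if $\mu$ is not Brjuno, then some real-analytic surface is formally but not holomorphically equivalent to $Q_\gamma$. We determine the optimal rate of divergence. Every surface in the formal class of $Q_\gamma$ has a formal equivalence whose growth is bounded by the exponential of the partial Brjuno sums. For almost every member of an explicit family of algebraic surfaces, every formal equivalence obeys a matching lower bound at every order. We also show that, for non-Brjuno $\mu$, the formal class of $Q_\gamma$ has infinitely many holomorphic moduli.
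\end{abstract}

\section{Introduction}

A real-analytic surface $M\subset\C^2$ with a hyperbolic complex tangent and finite Bishop invariant \cite{Bis65} can be written as
\begin{equation}\label{eq:M}
w=z\overline z+\gamma(z^2+\overline z^{\,2})+O(|z|^3),\qquad \gamma>1/2.
\end{equation}
Dropping the remainder gives the quadric $Q_\gamma$. Moser and Webster \cite{MW83} attached to $M$ two holomorphic involutions. Their product has eigenvalues $\mu^{\pm1}$, where $|\mu|=1$ and $\gamma=1/\sqrt{2+\mu+\mu^{-1}}$. Throughout the paper $\mu=e^{2\pi i\alpha}$ with $\alpha$ irrational. We denote the convergents of $\alpha$ by $p_k/q_k$, and put
$$
\B(n)=\sum_{k:\ q_k\le n}\frac{\log q_{k+1}}{q_k}.
$$
Thus $\mu$ is Brjuno precisely when $\B$ is bounded.

Suppose that $M$ is formally equivalent to $Q_\gamma$. Gong showed that a holomorphic equivalence exists if $\mu$ is Diophantine \cite{Gon94}, and that it need not exist for certain very Liouville $\mu$ \cite{Gon04}. Gong and Stolovitch extended the positive result to all Brjuno $\mu$ \cite{GS16} and conjectured that it fails for all other $\mu$ \cite[Conjecture~11.3]{GS26}. Chen \cite{Che26} recently proved their conjecture.

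Chen's theorem leaves open how fast the formal equivalences diverge, and how many holomorphic classes the formal class contains. We address both questions.

Give $z$ weight $1$ and $w$ weight $2$. For a formal equivalence $\Psi$ from $Q_\gamma$ to $M$, let $\Psi_m$ consist of the terms of weight $m+1$ in the first component and of weight $m+2$ in the second. Let $\|\cdot\|$ denote the sum of the moduli of the coefficients, and set
\begin{equation}\label{eq:g}
g_n(\Psi)=\max\bigl\{1,\ \|\Psi_m\|^{1/m}:1\le m\le n\bigr\}.
\end{equation}
The series $\Psi$ converges if and only if $g_n(\Psi)$ is bounded.

Our examples are symmetric products of a line and a polynomial arc. Fix $\nu$ with $\nu^4=\mu$ and $\nu^2+\overline\nu^{\,2}=-1/\gamma$, and put $\kappa=4\gamma-1/\gamma$. Let $\A_D$ be the affine space of complex polynomials $A(x)=x+a_2x^2+\dots+a_Dx^D$. For $A\in\A_D$, let $M_A$ be the real-algebraic germ parametrized by
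\begin{equation}\label{eq:MA}
z=\overline\nu A(\xi)+\nu\eta,\qquad w=\kappa A(\xi)\eta,\qquad (\xi,\eta)\in(\R^2,0).
\end{equation}
Substitution shows that $A(x)=x$ gives $Q_\gamma$, so every $M_A$ has the form \eqref{eq:M}.

\begin{theorem}\label{thm:main}
Let $|\mu|=1$, and assume that $\mu$ is not a root of unity.
\begin{enumerate}[label=(\alph*)]
\item If a real-analytic surface \eqref{eq:M} is formally equivalent to $Q_\gamma$, then there are a formal equivalence $\Psi:Q_\gamma\to M$ and a constant $C$ such that
$$
g_n(\Psi)\le Ce^{\B(n+2)}\qquad\text{for all }n\ge1.
$$
\item Every $M_A$ is formally equivalent to $Q_\gamma$. Let $A(x)=x+\frac{1+it}2x^2$, with $t$ real and outside a certain polar set. Then for every formal equivalence $\Psi:Q_\gamma\to M_A$ there is $c>0$ such that
\begin{equation}\label{eq:lower}
g_n(\Psi)\ge ce^{\B(n)}\qquad\text{for all }n\ge1.
\end{equation}
For each $D\ge2$, the same holds for almost every $A\in\A_D$.
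\end{enumerate}
\end{theorem}

For bounded $\B$, part (a) is the theorem of Gong and Stolovitch. For unbounded $\B$, part (b) contains Chen's theorem. Note that $\B(n+2)=\B(n)$ unless $n$ has the form $q_k-1$ or $q_k-2$.

The Gevrey bound $\|\Psi_n\|\le C^n(n!)^s$ is equivalent to $g_n(\Psi)=O(n^s)$. Hence the sharpness of the Brjuno condition is the case $s=0$ of the following immediate consequence.

\begin{corollary}
Let $s\ge0$. Every real-analytic surface formally equivalent to $Q_\gamma$ admits a formal equivalence of Gevrey order $s$ if and only if $\B(n)\le s\log n+O(1)$.
\end{corollary}

Our second theorem shows that, for non-Brjuno $\mu$, the formal class has arbitrarily many independent moduli.

\begin{theorem}\label{thm:moduli}
Assume that $\mu$ is neither a root of unity nor Brjuno, and let $d\ge1$. There are a real affine subspace $\Pi\subset\A_{d+2}$ of dimension $d$ and a subset $\Pi'\subset\Pi$ of full measure with the following property. For each $A\in\Pi'$, the surface $M_A$ satisfies \eqref{eq:lower} and is holomorphically equivalent to $M_{\widetilde A}$ for at most countably many $\widetilde A\in\Pi'$. In particular, the formal class of $Q_\gamma$ contains a continuum of pairwise inequivalent real-algebraic surfaces.
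\end{theorem}

For germs in one variable, the analogue of Theorem~\ref{thm:main}(a) is due to Carletti and Marmi \cite{CM00}. Gaiv\~ao and Morgadinho \cite{GM26} obtain the sharp Brjuno radius in one variable by an iteration that shrinks the domain at the orders $q_k$, and our bookkeeping is of the same kind. Two further difficulties arise in two variables. There are resonances, and the divisor $\mu^{q_k}-1$ appears two orders earlier. A direct estimate therefore loses $\log q_{k+1}/(q_k-2)$, which is too much in general. We recover $\log q_{k+1}/q_k$ by combining reversibility with the vanishing of one resonant coefficient.

For the lower bound we follow Chen's plan. We use his family of one-variable germs, which contains a quadratic polynomial at $t=i$, and we pass to real parameters by potential theory, an idea of P\'erez-Marco \cite{PM01}. In place of Yoccoz's theorem \cite{Yoc95} we use an estimate of Buff and Ch\'eritat. To obtain \eqref{eq:lower} for all $n$, we show that a deficit of growth at one scale persists at all later scales. Theorem~\ref{thm:moduli} uses the multipliers of small cycles, which are familiar invariants in one variable \cite{Yoc95,PM93}. For roots of unity, Klime\v s and Stolovitch \cite[Example~1.18]{KS22} also obtain moduli of Bishop surfaces from one-variable germs reversed by complex conjugation.

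Section~\ref{sec:prelim} fixes notation and states the results we quote. Section~\ref{sec:upper} contains the linearization scheme, and Section~\ref{sec:one} treats germs in one variable. Section~\ref{sec:proofs} proves the two theorems.

\section{Preliminaries}\label{sec:prelim}

Positive constants $C,c$ may depend on $\alpha$ and on the germs considered, but never on the indices $k,m,n,N$.

\subsection{Small divisors and one-dimensional dynamics}

The standard properties of convergents give $\sum_k(\log q_k)/q_k<\infty$ and, for $k\ge2$,
\begin{equation}\label{eq:div}
|\mu^j-1|\ge\frac1{q_k}\quad(0<|j|<q_k),
\qquad
\frac1{q_{k+1}}\le|\mu^{q_k}-1|\le\frac{2\pi}{q_{k+1}}.
\end{equation}
We write $q^+(N)$ for the least $q_k$ larger than $N$. Let $P_\zeta(x)=\zeta x+x^2$.

\begin{theorem}[Buff--Ch\'eritat \cite{BC06}]\label{thm:BC}
Let $p/q=[a_0;a_1,\dots,a_k]$, $\omega=e^{2\pi ip/q}$ and $x_j=[0;a_{j+1},\dots,a_k]$. Then $P_\omega^{\circ q}(x)=x+\Lambda x^{q+1}+O(x^{q+2})$ with $\Lambda\ne0$, and
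$$
\sum_{j=0}^{k-1}x_0\cdots x_{j-1}\log\frac1{x_j}-\frac1q\log\frac{q|\Lambda|}{2\pi}
$$
is the value at $p/q$ of a continuous $1$-periodic function on $\R$. In particular, it is bounded.
\end{theorem}

Apply this to $p_k/q_k$, and call the coefficient $\Lambda_k$. We have $x_0\cdots x_{j-1}=1/(q_j+x_jq_{j-1})$ and $q_j/2\le x_jq_{j+1}\le2q_j$. So the $j$-th term of the sum differs from $(\log q_{j+1})/q_j$ by at most $(1+\log2q_j)/q_j$. Therefore
\begin{equation}\label{eq:Lambda}
\frac1{q_k}\log|\Lambda_k|=\B(q_k-1)+O(1).
\end{equation}

\begin{theorem}[P\'erez-Marco \cite{PM93}]\label{thm:PM}
If $\sum_{k\ge2}(\log\log q_{k+1})/q_k<\infty$, then every non-linearizable holomorphic germ with multiplier $\mu$ has a sequence of nonzero cycles tending to the origin.
\end{theorem}

\begin{theorem}[Gorbovickis \cite{Gor16}]\label{thm:Gor}
For $D\ge3$, the multipliers of any $D-1$ distinct cycles are algebraically independent over $\C$, as algebraic functions on the space of polynomials of degree $D$.
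\end{theorem}

If $\mu$ is algebraic, Baker's theorem \cite[Theorem~3.1]{Bak75} gives $|\mu^n-1|\ge n^{-C}$ for $n\ge2$. Hence a non-Brjuno $\mu$ is transcendental.

\subsection{Polar sets}

A set $E\subset\C$ is polar if some subharmonic function, not identically $-\infty$, equals $-\infty$ on $E$. A polar set meets $\R$ in a set of length zero.

Let $u_k$ be subharmonic on $\C$ and locally uniformly bounded above, and put $u=\limsup u_k$. By the Brelot--Cartan theorem \cite[Section~3.4]{Ran95}, the upper regularization of $u$ is subharmonic or identically $-\infty$, and it equals $u$ outside a polar set. Consequently,
\begin{equation}\label{eq:polar}
\{u=-\infty\}\ \text{ is either $\C$ or a polar set.}
\end{equation}

\subsection{Growth of formal maps}

Let $H$ be a formal self-map of $(\C,0)$ or $(\C^2,0)$. Its homogeneous part of degree $m+1$ is denoted by $H_m$ and is said to have weight $m$. We put $H^{<N}=\sum_{m<N}H_m$, define $g_n(H)$ by \eqref{eq:g}, and set $|H|_r=\sum_m\|H_m\|r^m$.

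Suppose that $T$ is diagonal and unitary, and that $|v|_r\le\eps$. Expanding monomials gives
\begin{equation}\label{eq:comp}
\begin{gathered}
|H\circ(T+v)|_r\le(1+\eps)|H|_{(1+\eps)r},\\
|H\circ(T+v)-H\circ T|_r\le\sum_m\bigl((1+\eps)^{m+1}-1\bigr)\|H_m\|r^m.
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:growth}
We have $g_n(G\circ H)\le C\max\{g_n(G),g_n(H)\}$, where $C$ depends only on a bound for the linear parts. If $H$ is invertible, then $g_n(H^{-1})\le Cg_n(H)$, where $C$ depends only on $H_0$.
\end{lemma}

\begin{proof}
Terms of weight larger than $n$ play no role, so we discard them. Conjugating by a dilation reduces the proof to the case where all $\|G_m\|$ and $\|H_m\|$, $m\ge1$, are at most $1$. Then $G\circ H$ and $H^{-1}$ are holomorphic and uniformly bounded on a fixed polydisc, and Cauchy's estimates apply.
\end{proof}

Let $f(x)=\mu x+O(x^2)$ be a holomorphic germ. Its \emph{linearizer} is the unique formal series $h(x)=x+O(x^2)$ with $f(h(x))=h(\mu x)$. Write
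$$
f^{(N)}=(h^{<N})^{-1}\circ f\circ h^{<N}=\mu x+F.
$$
Then $F$ has weight at least $N$, and the linearizer of $f^{(N)}$ is $x+h_N+\cdots$. Lemma~\ref{lem:growth} gives $\|F_m\|\le(Cg_{N-1}(h))^m$ for all $m$. Hence
\begin{equation}\label{eq:trunc}
|F|_r\le2^{-N}\qquad\text{for }r\le c/g_{N-1}(h),
\end{equation}
where $c$ depends only on a bound for $\sup_ng_n(f)$.

\subsection{The Moser--Webster involutions}

Put $\pi^*(\xi,\eta)=(\overline\nu\xi+\nu\eta,\kappa\xi\eta)$, so that $Q_\gamma=\pi^*(\R^2)$. Every surface \eqref{eq:M} equals $\pi(\R^2)$ for a holomorphic germ $\pi=\pi^*+(O(2),O(3))$.

We recall the following facts from \cite{MW83}; see also \cite[Section~2]{GS26}. The map $\pi$ is a two-sheeted branched covering. Let $\tau_1$ be its deck involution, and set
$$
\rho(\xi,\eta)=(\overline\xi,\overline\eta),\qquad\tau_2=\rho\tau_1\rho,\qquad\sigma=\tau_1\tau_2.
$$
The linear parts of $\tau_1$ and $\sigma$ are $\tau^*(\xi,\eta)=(\nu^2\eta,\overline\nu^{\,2}\xi)$ and $L=\operatorname{diag}(\mu,\overline\mu)$. An invertible formal map $\Psi$ sends $\widetilde M=\widetilde\pi(\R^2)$ to $M$ if and only if
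\begin{equation}\label{eq:PsiK}
\Psi\circ\widetilde\pi=\pi\circ K
\end{equation}
for an invertible formal map $K$ with real coefficients. In that case $K\widetilde\tau_j=\tau_jK$ for $j=1,2$, and $K$ converges if $\Psi$ does.

\begin{lemma}\label{lem:PsiK}
If $\widetilde\pi=\pi^*$ in \eqref{eq:PsiK}, then $cg_n(K)\le g_n(\Psi)\le Cg_n(K)$.
\end{lemma}

\begin{proof}
The components of $\Psi_m\circ\pi^*$ are the terms of degrees $m+1$ and $m+2$ in the two components of $\pi\circ K$. They depend only on $K_0,\dots,K_m$. The rescaling argument of Lemma~\ref{lem:growth} bounds their norms by $(Cg_m(K))^m$. The image under $\pi^*$ of some ball contains the unit bidisc, so Cauchy's estimates give a bound of the same form for $\|\Psi_m\|$.

Conversely, let $Z$ be the pair formed by the first component of $\pi$ and the series with conjugate coefficients. This is a biholomorphic germ. Since $K$ is real, $Z\circ K$ is formed in the same way from the first component of $\Psi\circ\pi^*$. Hence $g_n(Z\circ K)\le Cg_n(\Psi)$, and Lemma~\ref{lem:growth} applies.
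\end{proof}

For $M_A$ we take $\pi$ from \eqref{eq:MA}. Then $\tau_1(\xi,\eta)=(A^{-1}(\nu^2\eta),\overline\nu^{\,2}A(\xi))$. Let $\overline A$ be the polynomial with conjugate coefficients. We obtain
\begin{equation}\label{eq:sigmaA}
\sigma(\xi,\eta)=\Bigl(f_A(\xi),\ \overline\nu^{\,2}A\bigl(\overline A^{\,-1}(\overline\nu^{\,2}\eta)\bigr)\Bigr),
\qquad f_A=A^{-1}\circ(\mu\overline A).
\end{equation}

\section{The linearization scheme}\label{sec:upper}

We work in one variable with $L=\mu$, or in two variables with $L=\operatorname{diag}(\mu,\overline\mu)$. A monomial map is \emph{resonant} if it commutes with $L$. A holomorphic germ $S=L+F$, with $F=O(2)$, is \emph{admissible} if it is formally linearizable and, in two variables, satisfies $\tau^*S\tau^*=S^{-1}$.

\subsection{A single step}

\begin{lemma}\label{lem:step}
Let $S=L+F$ be admissible, with $F$ of weight at least $N$, and let $N<N'\le2N$.
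\begin{enumerate}[label=(\alph*)]
\item There is a unique polynomial map $\chi$ without resonant terms such that $L\chi-\chi\circ L=F^{<N'}$. Moreover, $F_{2N}+D\chi_N(Lx)F_N$ has no resonant terms.
\item In two variables, $\chi$ commutes with $\tau^*$. In either case, $(I+\chi)S(I+\chi)^{-1}=L+\widetilde F$ is admissible, and $\widetilde F$ has weight at least $N'$.
\item Suppose that $|F|_r\le1/(2N)$ and $|\chi|_r\le\eps\le1/2$. With $r'=r/(1+2\eps)$, we have
$$
|(I+\chi)^{-1}-I|_{r'}\le2\eps,\qquad
|\widetilde F|_{r'}\le(1+2\eps)\bigl(|F-F^{<N'}|_r+4N\eps|F|_r\bigr).
$$
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a formal map $H$, tangent to the identity, with $HS=LH$. All its terms of weight less than $N$ are resonant. Compose $H$ on the left with the inverse of the resonant part of $H^{<N+1}$. We may then assume that $H=I+\phi$, where $\phi$ has weight at least $N$ and $\phi_N$ has no resonant terms. The equation becomes
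$$
L\phi-\phi\circ L=F+\bigl(\phi\circ(L+F)-\phi\circ L\bigr).
$$
The left side has no resonant terms. The bracket starts in weight $2N$ with $D\phi_N(Lx)F_N$. This gives (a), with $\chi_N=\phi_N$.

In weights less than $2N$, reversibility reads $\tau^*F\tau^*=-L^{-1}FL^{-1}$. Since $\tau^*L\tau^*=L^{-1}$, the map $\tau^*\chi\tau^*$ solves the same equation as $\chi$. By uniqueness the two are equal, so the new map is admissible. The identity
\begin{equation}\label{eq:newF}
\widetilde F\circ(I+\chi)=F-F^{<N'}+\bigl(\chi\circ(L+F)-\chi\circ L\bigr)
\end{equation}
completes the proof of (b).

The map $(I+\chi)^{-1}-I$ is the formal limit of the iteration $v\mapsto-\chi\circ(I+v)$, started at $0$. By \eqref{eq:comp}, this iteration preserves the bound $|v|_{r'}\le2\eps$. Since $\chi$ has degree at most $2N$, the bracket in \eqref{eq:newF} has norm at most $\eps((1+|F|_r)^{2N}-1)\le4N\eps|F|_r$ at radius $r$. Composing with $(I+\chi)^{-1}$ and using \eqref{eq:comp} gives (c).
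\end{proof}

\subsection{The iteration}

\begin{proposition}\label{prop:iter}
There are $N_0$ and $C$, depending only on $\alpha$, with the following property. Let $S=L+F$ be admissible, let $N\ge N_0$, and suppose that
\begin{equation}\label{eq:hyp}
F\text{ has weight at least }N,\qquad |F|_r\le\frac1{N^3q^+(N)}.
\end{equation}
Then $SK=KL$ for a formal map $K=I+\sum_{n\ge N}K_n$ with
$$
\|K_n\|^{1/n}\le\frac Cr\,e^{\B(n)-\B(N)}\ \text{ in one variable},\qquad
\|K_n\|^{1/n}\le\frac Cr\,e^{\B(n+2)-\B(N)}\ \text{ in two}.
$$
In two variables, $K$ commutes with $\tau^*$.
\end{proposition}

\begin{proof}
We apply Lemma~\ref{lem:step} repeatedly, restoring \eqref{eq:hyp} after each step.

In weight $m$, the divisors have moduli $|\mu^j-1|$ with $j\ne0$. In one variable, $j=m$. In two variables, $|j|\le m+2$ and $j\equiv m\pmod2$, and $|j|=m+2$ occurs only for the monomials $(\eta^{m+1},0)$ and $(0,\xi^{m+1})$. For large $k$ we have $|\mu^{q_k+1}-1|\ge1/q_k$. By \eqref{eq:div}, all divisors in a large weight $m$ are therefore at least $1/q^+(m)$, except for those two monomials when $m=q_k-2$.

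\emph{Ordinary step.} Suppose that the exception does not occur in weight $N$. Take $N'=N+1$ and $\eps=N^{-3}$. Lemma~\ref{lem:step}(c) gives
$$
|\widetilde F|_{r'}\le\frac{1+C/N}{(N+1)^3q^+(N)}.
$$
Multiplying the radius by $s<1$ multiplies this norm by at most $s^{N+1}$. Also, $q^+(N+1)\ne q^+(N)$ only if $N+1$ is some $q_k$. Hence \eqref{eq:hyp} holds for $N+1$ with a radius $\widetilde r\le r'$ such that
\begin{equation}\label{eq:loss1}
\log(r/\widetilde r)\le\B(N+1)-\B(N)+CN^{-2}.
\end{equation}

\emph{Exceptional step.} Suppose that we are in two variables and $N=q-2$, where $q=q_k$. Put $q'=q_{k+1}$, take $N'=q$, and rescale so that $r=1$. Write
$$
\chi=(b\eta^{N+1},b'\xi^{N+1})+\chi^\circ,
$$
where $\chi^\circ$ contains the remaining monomials. Then $|\chi^\circ|_1\le q|F|_1\le N^{-3}$. Since $\chi$ commutes with $\tau^*$, we have $|b|=|b'|$.

Let $a'$ be the coefficient of $\xi^{N+1}$ in the second component of $F$. Then $|a'|=|\mu^q-1||b'|\ge|b|/q'$. By Lemma~\ref{lem:step}(a), the coefficient of $\xi^{N+1}\eta^N$ in the first component of $F_{2N}+D\chi_N(Lx)F_N$ vanishes. The two exceptional monomials contribute exactly $(N+1)\overline\mu^Nba'$ to it. Hence
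$$
(N+1)|ba'|\le|F|_1+(N+1)|\chi^\circ|_1|F|_1\le1.
$$
It follows that $|b|\le\sqrt{q'}$ and $|\chi|_1\le3\sqrt{q'}$.

Put $\theta=1/(q^5q')$ and $s=\theta^{1/q}$. We may assume $q\ge16$, so that $s^N=\theta^{1-2/q}\le\theta^{3/4}\theta^{2/q}$. Then
$$
|\chi|_s\le3q^{-4}\theta^{2/q}\le N^{-3}\theta^{2/q},\qquad
|F|_s\le\theta^{1-2/q},\qquad|F-F^{<q}|_s\le\theta.
$$
Apply Lemma~\ref{lem:step}(c) at radius $s$, with $\eps=N^{-3}\theta^{2/q}$. We get $|\widetilde F|_{r'}\le2\theta\le1/(q^3q')$. Thus \eqref{eq:hyp} holds for the index $q$ with $\widetilde r=r'$, and
\begin{equation}\label{eq:loss2}
\log(r/\widetilde r)\le\B(q)-\B(N)+\frac{5\log q}q+2N^{-3}.
\end{equation}

\emph{Conclusion.} The error terms in \eqref{eq:loss1} and \eqref{eq:loss2} have bounded sum over all steps. Let $K$ be the formal limit of the compositions of the maps $(I+\chi)^{-1}$, taken from left to right. The term $K_n$ does not change after the step that removes weight $n$. Let $K^{[n]}$ be the composition up to that step, and let $r_n'$ be the radius $r'$ of that step. By \eqref{eq:comp},
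$$
1+|K^{[n]}-I|_{r_n'}\le\prod_{m\ge1}(1+2m^{-3}),
$$
so $\|K_n\|^{1/n}\le C/r_n'$. In terms of the initial $N$ and $r$, we have $r_n'\ge cre^{\B(N)-\B(n)}$ if the step is ordinary. If it is exceptional, then $r_n'\ge cre^{\B(N)-\B(n+2)}$.
\end{proof}

Let $f$ be a germ in one variable with linearizer $h$. Applying the proposition to $f^{(N_0)}$, with a small radius, recovers the bound of \cite{CM00}:
\begin{equation}\label{eq:CM}
g_n(h)\le Ce^{\B(n)}.
\end{equation}
Here $C$ depends only on $\alpha$ and on a bound for $\sup_ng_n(f)$.

\section{The one-dimensional obstruction}\label{sec:one}

In this section $\mu$ is not Brjuno. Given a large $k$, we abbreviate
$$
q=q_k,\qquad q'=q_{k+1},\qquad\ell=\frac{\log q'}q=\B(q)-\B(q-1).
$$

\subsection{Maximally divergent germs}

For a germ $f$ with multiplier $\mu$ and linearizer $h$, put
$$
u_k(f)=\log g_{q_k}(h)-\B(q_k),\qquad u(f)=\limsup_{k\to\infty}u_k(f).
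$$
We call $f$ \emph{maximally divergent} if $u(f)>-\infty$. This asks for maximal growth only along a subsequence. The next lemma shows that it then holds at every order.

\begin{lemma}\label{lem:persist}
If $f$ is maximally divergent, then $g_n(h)\ge ce^{\B(n)}$ for all $n$.
\end{lemma}

\begin{proof}
Since $g_n(h)$ is nondecreasing and $\B$ is constant on $[q_k,q_{k+1})$, it suffices to bound $u_k(f)$ from below. Let $k$ be large, and suppose that $u_k(f)=-E$ with $E\ge1$. We show that $u(f)\le C-E/4$, with $C$ independent of $k$ and $E$. This bounds $E$.

Suppose that a convergent map tangent to the identity conjugates $f$ to a germ satisfying \eqref{eq:hyp}. Since $\B(n)\to\infty$, Proposition~\ref{prop:iter} and Lemma~\ref{lem:growth} give
\begin{equation}\label{eq:u}
u(f)\le\log(1/r)-\B(N)+C.
\end{equation}

First assume that $\ell\le E/2$. By \eqref{eq:trunc}, the germ $f^{(q+1)}$ satisfies \eqref{eq:hyp} with $N=q+1$ and $r=ce^{-\ell}/g_q(h)$. Hence $u(f)\le\ell-E+C\le C-E/2$.

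Now assume that $\ell>E/2$, so that $q'>e^{qE/2}$. Write $f^{(q)}=\mu x+F$. By \eqref{eq:trunc} and \eqref{eq:CM}, there is a constant $c_0\le1/2$ such that
\begin{equation}\label{eq:r0}
|F|_{r_0}\le2^{-q},\qquad r_0=c_0e^{-\B(q-1)}.
\end{equation}
We apply Lemma~\ref{lem:step} with $N=q$, $N'=2q$ and $r=r_0e^{E/4-\ell}$. We have
$$
|F|_r\le\frac{2^{-q}e^{qE/4}}{q'}\le2^{-q}e^{-qE/4},
\qquad
|F-F^{<2q}|_r\le\frac{2^{-q}e^{qE/2}}{q'^2}\le\frac{2^{-q}}{q'}.
$$
Moreover $\chi_q=-h_q$, so $\|\chi_q\|r^q\le(g_q(h)r)^q\le2^{-q}e^{-3qE/4}$. For $q<m<2q$, \eqref{eq:div} gives $|\mu^m-1|\ge1/q-2\pi/q'\ge1/(2q)$. Thus we may take $\eps=q^{-2}e^{-qE/4}$, and we obtain $|\widetilde F|_{r/2}\le2^{2-q}/q'$.

Since $q^+(2q)=q'$, condition \eqref{eq:hyp} holds with the index $2q$ and the radius $r/2$. Now \eqref{eq:u} gives $u(f)\le C-E/4$.
\end{proof}

\begin{lemma}\label{lem:quad}
The polynomial $P_\mu$ is maximally divergent.
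\end{lemma}

\begin{proof}
Let $h$ be its linearizer, and put $G_\zeta=(h^{<q+1})^{-1}\circ P_\zeta\circ h^{<q+1}$. Take $r=c/g_q(h)$ with $c$ small. By Lemma~\ref{lem:growth}, $G_\zeta(x)$ is holomorphic for $|\zeta|\le2$ and $|x|\le r$, and $|G_\zeta(x)|\le3|x|$ there. By \eqref{eq:trunc}, $|G_\mu(x)|\le(1+2^{-q})|x|$. The Schwarz lemma in $\zeta$ gives
$$
|G_\zeta(x)|\le(1+7/q)|x|\qquad\text{for }|\zeta-\mu|\le1/q,\ |x|\le r.
$$
For these $\zeta$, the iterate $G_\zeta^{\circ q}$ is defined on $|x|\le e^{-7}r$ and bounded by $e^7|x|$. Its coefficient $a(\zeta)$ of $x^{q+1}$ is therefore holomorphic in $\zeta$, and $|a(\zeta)|\le(Cg_q(h))^q$.

We have $a(\mu)=0$, because $G_\mu(x)=\mu x+O(x^{q+2})$. At $\omega=e^{2\pi ip_k/q_k}$ we have $a(\omega)=\Lambda_k$, and $|\omega-\mu|\le2\pi/(qq')$. A second use of the Schwarz lemma gives
$$
|\Lambda_k|\le\frac{2\pi}{q'}\bigl(Cg_q(h)\bigr)^q.
$$
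By \eqref{eq:Lambda}, $\log g_q(h)\ge\B(q-1)+\ell-C=\B(q)-C$.
\end{proof}

\subsection{A parameter dichotomy}

For $(A,B)\in\A_D^2$, put $f_{A,B}=A^{-1}\circ(\mu B)$. We identify $\A_D$ with the real form $\{B=\overline A\}$ of $\A_D^2$, on which $f_{A,B}=f_A$.

\begin{proposition}\label{prop:generic}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item For $A(x)=x+\frac{1+it}2x^2$, the germ $f_A$ is maximally divergent for all real $t$ outside a polar set.
\item If $f_A$ is maximally divergent for one point $A$ of a real affine subspace of $\A_D$, then it is so for almost every point of that subspace. This applies in particular to $\A_D$ itself, for $D\ge2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Restrict $f_{A,B}$ to a complex line in $\A_D^2$. The coefficients of its linearizer are polynomials on this line, so the functions $u_k$ are subharmonic. They are locally uniformly bounded above by \eqref{eq:CM}. By \eqref{eq:polar}, if one germ on the line is maximally divergent, then all germs outside a polar set are.

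For (a), take Chen's line $A=x+\frac{1+it}2x^2$, $B=x+\frac{1-it}2x^2$, with $t\in\C$. At $t=i$ the germ is $\mu(x+x^2)$. It is conjugate to $P_\mu$ by a rotation, so Lemma~\ref{lem:quad} applies.

For (b), complexify each real line through the given point. The exceptional set is Borel and has length zero on each such line. Integration in polar coordinates shows that it has measure zero.
\end{proof}

\subsection{Small cycles and their multipliers}

\begin{lemma}\label{lem:cycles}
A maximally divergent germ $f$ has a sequence of nonzero cycles tending to the origin.
\end{lemma}

\begin{proof}
If $\log q_{k+1}=O(q_k)$, this follows from Theorem~\ref{thm:PM}. Otherwise, let $k$ tend to infinity along a sequence on which $\ell\to\infty$. By Lemma~\ref{lem:persist} and \eqref{eq:CM}, eventually $g_q(h)>g_{q-1}(h)$. Hence $\|h_q\|^{1/q}=g_q(h)\ge ce^{\B(q)}$.

Let $S=f^{(q)}$, and take $r_0$ as in \eqref{eq:r0}. The first $q$ iterates of $S$ map the disc $|x|\le r_0/2$ into the disc $|x|\le r_0$. On the smaller disc, $\varphi(x)=S^{\circ q}(x)/x-1$ satisfies $|\varphi|\le1$. The linearizer of $S$ is $x+h_q+\cdots$, so
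$$
\varphi(x)=(\mu^q-1)(1+\beta x^q+\cdots),\qquad
|\beta|=\Bigl|\frac{\mu^{q^2}-1}{\mu^q-1}\Bigr|\,\|h_q\|\ge\|h_q\|.
$$
The last inequality holds because $q/q'$ is small.

Suppose that $\varphi$ has no zero in the disc. Then $\log(\varphi/\varphi(0))$ is holomorphic, with real part at most $\log q'$. Carath\'eodory's inequality gives $|\beta|(r_0/2)^q\le2\log q'$. The left side is at least $c^qq'$, which exceeds $\sqrt{q'}$ when $\ell$ is large. This is a contradiction.

Thus $S$ has a nonzero cycle in $|x|\le r_0$. If $c_0$ is small, $h^{<q}$ maps it to a nonzero cycle of $f$ in $|x|\le2r_0$. Finally, $r_0\to0$.
\end{proof}

\begin{proposition}\label{prop:moduli}
Let $d\ge1$ and $D=d+2$. There are a real affine subspace $\Pi\subset\A_D$ of dimension $d$ and a subset $\Pi'\subset\Pi$ of full measure with the following property. Each $f_A$, $A\in\Pi'$, is maximally divergent and is holomorphically conjugate to $f_{\widetilde A}$ for at most countably many $\widetilde A\in\Pi'$.
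\end{proposition}

\begin{proof}
A small cycle of $f_{A,B}$ of period $n$ solves the system
\begin{equation}\label{eq:cycle}
A(x_{j+1})=\mu B(x_j),\qquad j\in\mathbb Z/n\mathbb Z.
\end{equation}
Its multiplier is $\prod_j\mu B'(x_j)/A'(x_j)$. By a cycle of $(A,B)$ we mean any solution that is fixed by no nontrivial shift, taken up to shifts.

Let $a_D,b_D$ be the coefficients of $x^D$ in $A,B$. When $a_D^n\ne(\mu b_D)^n$, the system has no solutions at infinity. So its solutions form a finite branched covering of this part of $\A_D^2$.

Let $U_N\subset\A_D^2$ be the Zariski open set where, for every $n\le N$, we have $a_D^n\ne(\mu b_D)^n$, all solutions are simple, and all $A'(x_j)$ are nonzero. Over $U_N$ the coverings are unbranched. Hence analytic continuation takes distinct nonzero cycles to distinct nonzero cycles. Each ordered $d$-tuple of such cycles, with periods at most $N$, defines locally on $U_N$ a holomorphic map $\mathbf m=(m_1,\dots,m_d)$ formed by the multipliers. We call these finitely many maps the \emph{branches}.

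We first find a point of $\bigcap_NU_N$ at which all branches have rank $d$. Consider the polynomials $\zeta x+c_2x^2+\dots+c_Dx^D$ with $c_D\ne0$. Require all fixed points of the first $N$ iterates to be simple. Require also that the differentials of $\zeta,m_1,\dots,m_d$ be independent, for all $d$-tuples of distinct nonzero cycles with periods at most $N$. These conditions define a Zariski open set over $\Q$. It is nonempty by Theorem~\ref{thm:Gor}, because $\zeta$ is the multiplier of the origin and $d+1=D-1$.

Since $\mu$ is transcendental, we can choose $B_*\in\A_D$ so that the $D$ coefficients of $\mu B_*$ are algebraically independent over $\Q$. Then $(x,B_*)$ is the required point.

The set $U_N$ is connected, so every branch continues to a branch at $(x,B_*)$. Therefore all branches have rank $d$ outside a proper analytic subset of $U_N$. This subset and the complement of $U_N$ meet the real form $\A_D$ in sets of measure zero. By Proposition~\ref{prop:generic}(b), we can choose $A_0\in\A_D\cap\bigcap_NU_N$ such that $f_{A_0}$ is maximally divergent and all branches have rank $d$ at $A_0$.

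For each branch at $A_0$, the determinant of its differential on real vectors $v_1,\dots,v_d$ is a nonzero polynomial in these vectors. There are countably many branches, so one choice of vectors makes all the determinants nonzero. Put $\Pi=A_0+\sum_j\R v_j$, and let $\Pi_\C\subset\A_D^2$ be its complexification.

Let $J_N$ be the product of the Jacobians along $\Pi_\C$ of all branches over $U_N$. It is holomorphic on the connected set $\Pi_\C\cap U_N$ and nonzero at $A_0$. Let $\Pi'$ consist of the points $A\in\Pi\cap\bigcap_NU_N$ at which no $J_N$ vanishes and $f_A$ is maximally divergent. By Proposition~\ref{prop:generic}(b), $\Pi'$ has full measure in $\Pi$.

Fix $A\in\Pi'$. By Lemma~\ref{lem:cycles}, $f_A$ has distinct nonzero cycles $O_1,O_2,\dots$ tending to $0$. Let $X_j$ be the set of $\widetilde A\in\Pi'$ that have $d$ distinct nonzero cycles with the same periods and multipliers as $O_{j+1},\dots,O_{j+d}$. Near a point of $\Pi'$, each of the finitely many relevant branches is injective on $\Pi_\C$. Hence $X_j$ is discrete, and so it is countable. If $f_{\widetilde A}$ is conjugate to $f_A$, then $\widetilde A\in X_j$ for all large $j$.
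\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We prove (a) assuming only that $\sigma$ is formally linearizable. By \eqref{eq:PsiK}, this holds whenever $M$ is formally equivalent to $Q_\gamma$.

The germ $\frac12(I+\tau^*\tau_1)$ conjugates $\tau_1$ to $\tau^*$, so it conjugates $\sigma$ to an admissible map. After finitely many applications of Lemma~\ref{lem:step}(b), condition \eqref{eq:hyp} holds with $N=N_0$ and a small radius. Proposition~\ref{prop:iter} and Lemma~\ref{lem:growth} then give a formal map $H$, tangent to the identity, with
$$
H\sigma=LH,\qquad H\tau_1=\tau^*H,\qquad g_n(H)\le Ce^{\B(n+2)}.
$$

Thus $H$ conjugates both $\tau_1$ and $\tau_2=\tau_1\sigma$ to their linear parts. So does $\rho H\rho$, because conjugation by $\rho$ exchanges the two involutions. These conditions are linear in $H$, so they also hold for $\frac12(H+\rho H\rho)$. Let $K$ be the inverse of this average. It has real coefficients, and it satisfies $\tau_1K=K\tau^*$ and $g_n(K)\le Ce^{\B(n+2)}$.

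The components of $\pi\circ K$ are invariant under $\tau^*$, that is, symmetric in $\overline\nu\xi$ and $\nu\eta$. Hence $\pi\circ K=\Psi\circ\pi^*$ for a formal map $\Psi$ with $\Psi_0=I$. By \eqref{eq:PsiK}, $\Psi$ is a formal equivalence from $Q_\gamma$ to $M$. Lemma~\ref{lem:PsiK} gives the bound in (a).

We turn to (b). By \eqref{eq:sigmaA}, the map $\sigma$ of $M_A$ is a product of two germs in one variable, and each of them is formally linearizable. The argument above shows that $M_A$ is formally equivalent to $Q_\gamma$.

For Brjuno $\mu$, the bound \eqref{eq:lower} is trivial. Otherwise, by Proposition~\ref{prop:generic}, it suffices to prove it when $f_A$ is maximally divergent. Let $\Psi:Q_\gamma\to M_A$ be any formal equivalence, and let $K$ be given by \eqref{eq:PsiK}. Then $\sigma K=KL$, so the linear part of $K$ is diagonal.

Let $\phi(x)$ be the first component of $K(x,0)$. Then $\phi'(0)\ne0$, and \eqref{eq:sigmaA} gives $f_A(\phi(x))=\phi(\mu x)$. Hence $\phi(x)=h(\phi'(0)x)$, where $h$ is the linearizer of $f_A$. Lemmas~\ref{lem:PsiK} and~\ref{lem:persist} now give, with positive constants $c_1,c_2,c_3$,
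$$
g_n(\Psi)\ge c_1g_n(K)\ge c_2g_n(h)\ge c_3e^{\B(n)}.
$$
This is \eqref{eq:lower}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:moduli}]
Take $\Pi$ and $\Pi'$ from Proposition~\ref{prop:moduli}. The preceding proof gives \eqref{eq:lower} for every $A\in\Pi'$.

Suppose that $M_{\widetilde A}$ is holomorphically equivalent to $M_A$. The map $K$ in \eqref{eq:PsiK} converges, satisfies $\sigma K=K\widetilde\sigma$, and has diagonal linear part. By \eqref{eq:sigmaA}, the first component of $K(x,0)$ conjugates $f_{\widetilde A}$ to $f_A$. Proposition~\ref{prop:moduli} leaves only countably many possibilities for $\widetilde A\in\Pi'$. Since $\Pi'$ has the cardinality of the continuum, so does the set of classes it represents.
\end{proof}

Two questions remain open here. The exceptional set in Theorem~\ref{thm:main}(b) is not empty, since $f_A$ is linearizable for $t=0$, but we do not determine it. In particular, we do not exhibit a specific admissible value of $t$. We also do not know whether a surface contained in $\C\times\R$ can be formally but not holomorphically equivalent to $Q_\gamma$.

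\end{document}
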